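# A short proof of the Martinian–Wornell–Zamir high-resolution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinian, Wornell and Zamir showed that, at high resolution, no rate is lost when distortion side information is known only to the encoder and signal side information only to the decoder. Their proof rests on the Linder–Zamir theorem on continuity of entropy, extended to conditional entropies. We replace that theorem and its extension by one explicit test function. The only analytic facts needed are continuity of translation in $L^1$ and bounded and monotone convergence. The proof covers every admissible instance in which the original continuity step is valid. We also show that, for infinite alphabets, the original hypotheses cannot be read purely pointwise: under that reading the theorem is false.

## 1. The theorem

Numbered references to [1] are to the arXiv version, whose main result is Theorem 3. Logarithms are natural.

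The source $X$ takes values in $\mathbb R^k$. The signal side information $W$ and the distortion side information $Q$ take values in standard Borel spaces, and $Q-W-X$ is a Markov chain. Write $f(x|w)$ for the density of $X$ given $W$.

Reproducing $x$ by $\hat x$ costs $\rho(\hat x-x;q)\ge0$, where $\rho$ is measurable. We orient the difference to match the channel $\hat x=x+z$ used in [1].

As in [1, (60)–(64)], we start from the standard single-letter formulas, which we take as definitions:

$$
R_{\rm full}(D)=\inf I(X;\hat X\mid Q,W),\qquad
R_{\rm split}(D)=\inf I(X,Q;U\mid W).
$$

Both infima are subject to $E\rho(\hat X-X;Q)\le D$. In the first, $\hat X$ is arbitrary. In the second, $U$ is generated from $(X,Q)$, and $\hat X$ is a function of $(U,W)$. In [1] these are called $R[\text{Q-BOTH-W-BOTH}]$ and $R[\text{Q-ENC-W-DEC}]$.

A *noise* is a random vector $Z$ generated from $Q$ alone through a conditional density $g(z|q)$. As in [1, Definition 2], assume that for each $D\in(D_{\min},D_0]$ some noise $Z_D$ maximizes $h(Z|Q)$ subject to $E\rho(Z;Q)\le D$. Put

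$$Y_D=X+Z_D .$$

Unless stated otherwise, limits are taken as $D\downarrow D_{\min}$.

**Theorem.** *Assume the following.*

- **(H1)** *The entropies $h(X|W)$ and $h(Z_D|Q)$ are finite.*
- **(H2)** *$Z_D\to0$ in probability.*
- **(H3)** *There are a measurable function $0\le\delta(x,q,w)<\infty$ and a conditional density $p(x|w)$ with $p\ge e^{-\delta}$, such that*
$$\limsup E\,\delta(Y_D,Q,W)\le E\,\delta(X,Q,W)<\infty .$$

*Then $R_{\rm split}(D)-R_{\rm full}(D)\to0$. Moreover, both rates equal $h(X|W)-h(Z_D|Q)+o(1)$.*

These hypotheses are the admissibility conditions of [1], in averaged form. The function $\delta$ plays the role of the "auxiliary distortion measure" there. Section 4.1 gives the translation.

## 2. Previous proofs and what is new

The theorem is due to Martinian, Wornell and Zamir [1]. For constant $Q$ it is Zamir's result that the Wyner–Ziv rate loss vanishes at high resolution [2]. For constant $Q$ and $W$, its last assertion is the asymptotic tightness of the Shannon lower bound, proved in general forms by Linder and Zamir [3] and by Koch [4].

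The proof in [1] has three parts.

1. The Shannon lower bound and an additive test channel reduce the theorem to $h(Y_D|W)\to h(X|W)$.
2. Continuity of entropy is quoted from [3]. Its proof builds a family of comparison densities matched to the moments of $Y_D$. It shows that this family converges weakly, and then applies joint lower semicontinuity of relative entropy.
3. The quoted result must be extended to mixtures of noises and to conditioning on $W$. This is illustrated for finite variance in [1, (73)–(79)]. It requires exchanging a limit of entropies with an integral over $w$.

Koch's proof treats norm-power distortions without side information. It uses histograms as comparison densities, keeps the semicontinuity theorem, and adds a continuity lemma for the entropy of the integer part. I know of no simpler proof of the theorem than the one in [1].

**What is new.** We keep the two standard bounds of part 1, and replace parts 2 and 3 by a few lines. The rate is evaluated against one fixed output law, proportional to $f+\tau p$: the source's own density with a little padding. The padding makes a single test function nonnegative, and that is enough to pass to the limit. The proof needs no moving comparison family and no semicontinuity theorem. It never uses the density or entropy of $Y_D$, and it treats all values of $(q,w)$ at once.

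Bounding mutual information by a chosen output law is a standard device; see, for example, [5]. The test function is suggested by the Donsker–Varadhan variational formula, although that formula is not used.

Sections 3 and 4.1 contain the whole proof. The rest of the paper concerns its scope, including a counterexample to the pointwise reading of [1] that appears to be new.

## 3. Proof

Write $Z=Z_D$ and $Y=Y_D$, and let $g$ be the conditional density of $Z$. Fix $\tau>0$ and put

$$r(x|w)=f(x|w)+\tau\,p(x|w).$$

### Step 1. The standard bounds

Let $\hat X$ be feasible for $R_{\rm full}(D)$, with finite mutual information. The Markov property, the fact that conditioning reduces entropy, and the maximality of $Z$ give

$$
\begin{aligned}
I(X;\hat X\mid Q,W)&=h(X|W)-h(\hat X-X\mid \hat X,Q,W)\\
&\ge h(X|W)-h(\hat X-X\mid Q)\\
&\ge h(X|W)-h(Z|Q).
\end{aligned}
$$

If $\hat X$ is a function of $(U,W)$, then $I(X;\hat X|Q,W)\le I(X,Q;U|W)$. Hence

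$$h(X|W)-h(Z|Q)\le R_{\rm full}(D)\le R_{\rm split}(D).\tag{1}$$

For an upper bound, take $U=\hat X=Y$. In the mutual information, replace the law of $Y$ given $W$ by the density $r/(1+\tau)$. This adds a nonnegative relative entropy, so

$$
R_{\rm split}(D)\le E\log\frac{(1+\tau)\,g(Z|Q)}{r(Y|W)}
\le \tau-h(Z|Q)+E\log\frac1{r(Y|W)} .\tag{2}
$$

### Step 2. Small translations

We claim that every measurable $\psi\ge0$ satisfies

$$\liminf E\,\psi(Y,Q,W)\ge E\,\psi(X,Q,W).\tag{3}$$

Put

$$\omega(z,w)=\int|f(x-z|w)-f(x|w)|\,dx\le2,\qquad t_D=E\,\omega(Z,W).$$

Translation is continuous in $L^1$, so $\omega(\cdot,w)$ is continuous and vanishes at $0$. For every $\eta>0$,

$$t_D\le E\sup_{\|z\|\le\eta}\omega(z,W)+2P(\|Z\|>\eta).$$

The second term tends to $0$ by (H2). The first tends to $0$ with $\eta$, by bounded convergence. Thus $t_D\to0$.

Given $(Q,W,Z)$, the vectors $X$ and $Y$ have densities $f(\cdot|W)$ and $f(\cdot-Z|W)$. Therefore, for every $M>0$,

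$$E\,\psi(Y,Q,W)\ge E\min\{\psi(X,Q,W),M\}-Mt_D .$$

Let $D\downarrow D_{\min}$ and then $M\to\infty$. This proves (3).

### Step 3. The test function

Since $r\ge\tau p\ge\tau e^{-\delta}$, the function

$$\psi=\delta+\log(r/\tau)$$

is nonnegative. Also $\log(1/r)=\delta-\psi-\log\tau$. Apply (H3) to $\delta$ and (3) to $\psi$, and then use $r\ge f$:

$$\limsup E\log\frac1{r(Y|W)}\le E\log\frac1{r(X|W)}\le h(X|W).$$

Substituting in (2) gives

$$\limsup\,\bigl[R_{\rm split}(D)-h(X|W)+h(Z_D|Q)\bigr]\le\tau .$$

Since $\tau>0$ was arbitrary, this and (1) prove the theorem. ∎

## 4. Scope of the hypotheses

### 4.1 The conditions of [1]

Definition 2 of [1] requires the following.

1. For each $q$ and $D>D_{\min}$, there is a unique density $ae^{-s\rho(\cdot;q)}$ under which $\rho(\cdot;q)$ has mean $D$. Its parameters are continuous.
2. $h(X|W=w)$ is finite for each $w$.
3. For each $q$, an auxiliary distortion measure $\delta_0(\cdot;q)\ge0$ also has property 1.
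4. For each $q$, conditionally on $Q=q$, we have $Z_D\to0$ in distribution and $E\delta_0(Y_D;q)\to E\delta_0(X;q)$. As in [3], the last expectation is understood to be finite.

Condition 4 implies (H2) for every alphabet, by bounded convergence.

Hypothesis (H1) says that the entropies added and subtracted in [1, (64)–(71)] are finite, so that proof needs it too. If $W$ has a finite alphabet, $h(X|W)$ is finite by condition 2. If $Q$ has a finite alphabet, $h(Z_D|Q)$ is finite by condition 1 and Gibbs' inequality.

For (H3), first let $Q$ have a finite alphabet $\mathcal Q$. By condition 3, choose one density $p_q=a_qe^{-s_q\delta_0(\cdot;q)}$ for each $q$; necessarily $s_q>0$. Set

$$
p=\frac1{|\mathcal Q|}\sum_qp_q,\qquad
\delta(x,q,w)=s_q\delta_0(x;q)+\log^+\frac{|\mathcal Q|}{a_q}.
$$

Then $p\ge e^{-\delta}$, and averaging condition 4 gives (H3).

For an arbitrary alphabet, take $\delta_0$ independent of $q$ and read the moment limit in condition 4 as averaged over $Q$. Then (H3) holds with $p=ae^{-s\delta_0}$ and $\delta=s\delta_0+\log^+(1/a)$.

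So Theorem 3 of [1] follows as written for finite side-information alphabets, and in averaged form for arbitrary alphabets. Uniqueness and continuity of the parameters are never used. Section 5 shows that the purely pointwise form is false for infinite alphabets.

### 4.2 No instance of the original argument is lost

Section 3 works unchanged along any sequence of distortion levels. A limit holds if every sequence has a subsequence along which it holds. The next proposition therefore shows that our proof applies whenever the continuity property [1, (22)] is true.

**Proposition 1.** *Assume (H1), (H2) and $h(Y_D|W)\to h(X|W)$. Then every sequence of levels tending to $D_{\min}$ has a subsequence along which (H3) holds.*

*Proof.* By Step 2, we can choose a subsequence $D_n$ with $nt_{D_n}\to0$. Index all quantities by $n$. Let $p_n$ be the density of $Y_n$ given $W$, and put

$$i_n=\log\frac{f(X|W)}{p_n(Y_n|W)} .$$

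By assumption, $Ei_n\to0$. Conditioning on $(W,Z_n)$ gives $Ee^{-i_n}\le1$. Since $e^{-u}-1+u\ge\frac13\min(u^2,|u|)$, it follows that $E|i_n|\to0$.

Take

$$p=\tfrac12f+\sum_{n\ge1}2^{-n-1}p_n,\qquad \delta=\log^+(1/p).$$

Then $E\delta(X,W)<\infty$ by (H1). The variable $\theta_n=(1-f(Y_n|W)/p_n(Y_n|W))^+$ lies in $[0,1]$ and has mean at most $t_n$. Hence

$$
\begin{aligned}
E\delta(Y_n,W)-E\delta(X,W)&\le E[\theta_n\,\delta(Y_n,W)]\\
&\le (n+1)t_n\log2+E|i_n|+E\bigl[\theta_n\,|\log f(X|W)|\bigr],
\end{aligned}
$$

which tends to $0$. ∎

Maximality of $Z_D$ was used only to obtain (1). The same arguments therefore apply to the variant of the noise in [1, (62)], which also satisfies (1).

### 4.3 Norm-power distortions with arbitrary alphabets

For the explicit family of distortions in [1, (23c)], no convergence condition needs to be assumed. Below, $\lfloor X\rfloor$ is the coordinatewise integer part.

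**Proposition 2.** *Let $\rho(z;q)=\alpha(q)+\beta(q)\|z\|^{\gamma(q)}$, where $\alpha\ge0$, $\beta,\gamma>0$ and $D_{\min}=E\alpha(Q)<\infty$. If (H1) holds and $H(\lfloor X\rfloor\mid W)<\infty$, then (H2) and (H3) hold.*

*Proof.* Multiplying a noise by $\lambda^{1/\gamma(Q)}$ multiplies its distortion in excess of $D_{\min}$ by $\lambda$. It also adds $kE[1/\gamma(Q)]\log\lambda$ to the conditional entropy. So (H1) forces $E[1/\gamma(Q)]<\infty$. By Gibbs' inequality, the maximizer has density

$$g(z|q)\propto e^{-s\beta(q)\|z\|^{\gamma(q)}},\qquad s=\frac{kE[1/\gamma(Q)]}{D-D_{\min}} .$$

This density decreases with $\|z\|$. Hence $b\|z\|^kg(z|q)\le1$, where $b$ is the volume of the unit ball. Together with (H1), this gives $E\log(1+\|Z_{D_0}\|)<\infty$.

We may realize $Z_D$ as $\lambda^{1/\gamma(Q)}Z_{D_0}$, with $\lambda\to0$. Dominated convergence gives

$$E\log(1+\|Z_D\|)\to0,\tag{4}$$

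which implies (H2).

Let $c(x)$ be the density proportional to $(1+\|x\|)^{-k-1}$, and set

$$p(x|w)=\sum_{j\in\mathbb Z^k}P(\lfloor X\rfloor=j\mid W=w)\,c(x-j),\qquad \delta=\log^+(1/p).$$

Keeping only the term $j=\lfloor X\rfloor$ shows that $E\delta(X,W)\le H(\lfloor X\rfloor|W)+O(1)<\infty$. The triangle inequality gives

$$\delta(x+z,w)\le\delta(x,w)+(k+1)\log(1+\|z\|).$$

Now (4) implies (H3). ∎

For $\rho(z;q)=qz^2$, finiteness of $h(Z_D|Q)$ means $E|\log Q|<\infty$. This holds for every distribution in [1, Table I]. With $Q$ and $W$ constant, Proposition 2 and the theorem also recover the direct half of Koch's theorem [4].

## 5. The pointwise reading is false

**Proposition 3.** *There are two instances satisfying conditions 1–4 of Section 4.1 for which*

$$\limsup\,[R_{\rm split}(D)-R_{\rm full}(D)]=\infty .$$

*In instance (a), (H1) and (H2) hold. In instance (b), all hypotheses of the theorem hold except that $h(X|W)=-\infty$.*

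Thus neither (H3) nor the finiteness of $h(X|W)$ can be replaced by its pointwise version.

*Proof.* Let $N_1=2$ and $N_{w+1}=2^{N_w}$. Let $P(W=w)=2^{-w}$ for $w\ge1$. Given $W$, draw $J$ uniformly from $\{1,\dots,N_W\}$, and put $Q=(W,J)$. Let $V$ be uniform on $[0,1]$ and independent of $Q$.

Set $X=a_WV$, where $a_w=1$ in instance (a) and $a_w=1/N_w$ in instance (b). For $q=(w,j)$, write $a=a_w$ and $N=N_w$, and define

$$\rho(z;q)=\min\bigl\{N|z|/a,\;\;1+|z/a-j|,\;\;13+|z|\bigr\}.$$

Here $D_{\min}=0$ and $h(X|W=w)=\log a_w$. So $h(X|W)$ is $0$ in (a) and $-\infty$ in (b).

*The conditions.* For $s>0$, let $g_s(z|q)=e^{-s\rho(z;q)}/\Phi_s(q)$, where $\Phi_s(q)$ is the normalizing constant. The three terms of $\rho$, taken separately, give Laplace densities $L_1,L_2,L_3$ with normalizing constants

$$\frac{2a}{sN},\qquad\frac{2ae^{-s}}s,\qquad\frac{2e^{-13s}}s .$$

The number $\Phi_s(q)$ lies between their maximum and their sum. Therefore $\log\Phi_s(q)$ is bounded in $q$, and

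$$g_s\le L_1+\varepsilon(L_2+L_3),\qquad \varepsilon=\min\{1,Ne^{-s}/a\}.$$

Under $g_s$ it follows that

$$E[\rho(Z;q)\mid Q=q]\le\frac3s+14\varepsilon,\qquad E[\,|Z|\mid Q=q]\le\frac3s+\varepsilon aN.\tag{5}$$

For each $q$, the mean distortion decreases strictly and continuously from $\infty$ to $0$ as $s$ increases. This gives condition 1. By (5) and bounded convergence, its average over $Q$ is also continuous and tends to $0$.

Hence $Z_D$ has density $g_s$, where $s\to\infty$ as $D\to0$. Its conditional entropy $sD+E\log\Phi_s(Q)$ is finite. By (5), conditions 3 and 4 hold with $\delta_0(x;q)=|x|$. In (b) we have $aN=1$, so $E|Z_D|\to0$, and (H3) holds with $\delta(x)=|x|+\log2$.

*The fully informed rate.* Let $D_m=3\cdot2^{-m}$. If $W\le m$, quantize $V$ into $2^mN_W$ equal cells, with distortion at most $2^{-m}$. If $W>m$, output $\hat X=a_WJ$, at zero rate and with distortion at most $2$. Since $P(W>m)=2^{-m}$, this gives

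$$R_{\rm full}(D_m)\le\log(2^mN_m).$$

*The split rate.* Take any feasible pair $(U,\hat X)$ for $R_{\rm split}(D_m)$. Condition on $W=m+1$, and write $N=N_{m+1}$. The conditional mean distortion is at most $6$, so the event $\{\rho\le12\}$ has conditional probability at least $1/2$.

For a fixed reconstruction $\hat x$, this event requires

$$|\hat x/a-V|\le12/N\qquad\text{or}\qquad|\hat x/a-V-J|\le11 .$$

If $U$ were independent of $(X,Q)$, its probability would therefore be at most $47/N$. Data processing for relative entropy gives

$$I(X,Q;U\mid W=m+1)\ge\tfrac12\log(N/47)-\log2 .$$

Multiplying by $P(W=m+1)=2^{-m-1}$, we obtain

$$R_{\rm split}(D_m)\ge2^{-m-2}N_m\log2-1 .$$

This exceeds $\log(2^mN_m)$ by an amount tending to infinity. ∎
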